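\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\Lie}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ob}{\mathfrak o}
\newcommand{\bal}{\mathfrak b}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Almost-Kähler desingularisation of conical singularities and the optimal decay of the Nijenhuis tensor.}
\author{Claude}
\date{Autonomous unpublished manuscript}

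\begin{document}
\maketitle

\begin{abstract}
Vernier constructed almost-Kähler metrics of constant Hermitian scalar curvature on smoothings of constant scalar curvature Kähler surfaces with $A_1$ singularities, assuming that no nonzero holomorphic vector field has a zero. We remove this assumption and allow arbitrary isolated conical singularities in every real dimension $2m\geq4$. The only obstruction to gluing is the cohomological obstruction to gluing the symplectic forms. For Kähler orbifold surfaces and Ricci-flat models at scale $\e$, the solutions can be taken Kähler outside fixed shells, with Nijenhuis tensor $O(\e^2)$ in general and $O(\e^4)$ under Vernier's assumption. Both exponents are optimal. For rigid nodal surfaces we determine when the first can be improved, and we find the best $L^2$ constant in the second.
\end{abstract}

\section{Introduction}

\subsection{Context: gluing and its obstructions.}

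Constant scalar curvature Kähler (cscK) metrics can be built by replacing the singular points of a cscK space $M$ with small copies of scalar-flat models. This was done for resolutions by Arezzo and Pacard \cite{AP1} and by Arezzo and Spotti \cite{AS}, and for smoothings by Spotti \cite{Spo} and by Biquard and Rollin \cite{BR}. Two kinds of obstruction occur. Holomorphic vector fields impose balancing conditions on the positions and sizes of the models \cite{AP2,ALM}. Moreover, smoothings of the singular points need not extend to a deformation of $M$ \cite{Kas,BP}.

Vernier \cite{Ver} avoided the second obstruction by giving up integrability and using the Hermitian scalar curvature, which is Donaldson's moment map \cite{Don}. Her theorem concerns a cscK orbifold surface with $A_1$ singularities on which no nonzero holomorphic vector field has a zero. It provides almost-Kähler structures of constant Hermitian scalar curvature on the symplectic smoothing, which converge to the orbifold and, after rescaling, to the Eguchi--Hanson space. She asks whether one can allow canonical singularities, holomorphic vector fields, or conical singularities in higher dimension.

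We answer these three questions. We then measure how far from Kähler the solutions have to be, and find that this is where both obstructions reappear.

\subsection{Statement of results.}

Throughout, $m\geq 2$, $s$ is the Hermitian scalar curvature and $N_J$ is the Nijenhuis tensor of $J$. An \emph{almost-Kähler cone} is a manifold $C=(0,\infty)\times\Sigma$, with $\Sigma^{2m-1}$ closed and connected, carrying an almost-Kähler structure $(\omega_C,J_C)$ with metric $dr^2+r^2g_\Sigma$ and with $J_C$ invariant under dilations. Our data are cones $C_1,\dots,C_\ell$ with links $\Sigma_i$, and connected almost-Kähler manifolds
\begin{itemize}
\item $(M^*,\omega_M,J_M)$, the union of a compact set and of the ends $\{r<r_1\}\subset C_i$;
\item $(X_i,\omega_i,J_i)$, the union of a compact set and of the end $\{r>R_1\}\subset C_i$.
\end{itemize}
Along each end we require $r^k|\nabla^k((\omega,J)-(\omega_{C_i},J_{C_i}))|\to0$ for all $k$. No rate is assumed. We may decrease $r_1$ and increase $R_1$ freely. Adding the vertices $p_i$ to $M^*$ gives a compact space $M$. We extend $r$ to a smooth positive function, with $r\geq r_1$ off the ends of $M^*$ and $r\leq R_1$ off the end of $X_i$.

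The closed manifold $M_\e$ is obtained by gluing $\{r>R_1\e\}\subset M^*$ to the sets $\{r<r_1/\e\}\subset X_i$ through the dilations of ratio $\e$. Let $\sigma:M_\e\to\R$ be equal to $r$ on the first piece and to $\e r$ on the others. For a family of tensors, we write
\[
T=O(w)\quad\text{if}\quad \sigma^k|\nabla^kT|\leq C_kw\ \text{ for all }k\geq0,
\]
with $C_k$ independent of $\e$. On $M^*$ and $X_i$ we use $r$ in place of $\sigma$. We write $T=o(w)$ if $T=O(\eta_\e w)$ for some numbers $\eta_\e\to0$. By a diagonal argument this can be checked for each $k$ separately.

\begin{definition}\label{def:desing}
A \emph{desingularisation} is a family of smooth almost-Kähler structures $(\omega_\e,J_\e)$ on $M_\e$, defined for all small $\e$, such that, smoothly on compact sets as $\e\to0$,
\begin{enumerate}
\item $(\omega_\e,J_\e)\to(\omega_M,J_M)$ on $M^*$;
\item $(\e^{-2}\omega_\e,J_\e)\to(\omega_i,J_i)$ on $X_i$;
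\item if $t\to0$ and $t/\e\to\infty$, then $(t^{-2}\omega_\e,J_\e)$, pulled back by $r\mapsto tr$, tends to $(\omega_{C_i},J_{C_i})$ on $C_i$.
\end{enumerate}
\end{definition}

The third condition says that nothing but the cone is seen at any intermediate scale.

\begin{thm}\label{thm:main}
A desingularisation of constant Hermitian scalar curvature exists if and only if $s(J_M)$ is constant, $s(J_i)=0$ for all $i$, and
\begin{equation}\label{eq:top}
\big([\omega_i]_{|\Sigma_i}\big)_i\ \text{ lies in the image of }\ H^2(M^*,\R)\to\textstyle\bigoplus_iH^2(\Sigma_i,\R).
\end{equation}
Suppose in addition that the $\omega_i$ are exact, and that $m\geq3$ or all $b_1(\Sigma_i)$ vanish. Then the desingularisation can be chosen equal to $(\omega_M,J_M)$ on $\{\sigma\geq C\sqrt\e\}$.
\end{thm}

Condition \eqref{eq:top} always holds for quotient singularities, and for models with exact symplectic form. When the ends are given in Darboux charts, our $\omega_\e$ is the symplectic connected sum of \cite{Ver}. Thus Theorem \ref{thm:main} contains the main theorem of that paper.

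For Kähler data we can also control the Nijenhuis tensor. Consider the following hypothesis.
\begin{itemize}
\item[(K)] $M^*$ is cscK and the $X_i$ are Ricci-flat Kähler. On the ends of $M^*$ we have $J_M=J_{C_i}$ and $\omega_M=\omega_{C_i}+dd^c\varphi$, with $\varphi=O(r^{2+\lambda})$ and $0<\lambda\leq2$. On the end of $X_i$ we have $\omega_i=\omega_{C_i}$ and $J_i-J_{C_i}=O(r^{-\nu})$, with $\nu\geq2$.
\end{itemize}
A cscK orbifold with isolated singularities has $\lambda=2$ in holomorphic normal coordinates. By a \emph{Killing potential} we mean a function whose Hamiltonian vector field is Killing.

\begin{thm}\label{thm:upper}
Assume \textup{(K)}, and fix shells $\mathcal A=\{r_0<r<r_0'\}\subset M^*$ with $0<r_0<r_0'<r_1$. There is a desingularisation of constant Hermitian scalar curvature which is Kähler outside $\mathcal A$ and satisfies $N_{J_\e}=O(\e^{3/4})$. Moreover:
\begin{enumerate}
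\item if all bounded Killing potentials on $M^*$ are constant, then $N_{J_\e}=O(\e^\nu)$;
\item if $M$ is a Kähler orbifold surface, $\lambda=2$ and $\nu=4$, then $N_{J_\e}=O(\e^2)$.
\end{enumerate}
\end{thm}

\begin{rem}
In the setting of \cite{Ver}, this gives $\|N_{J_\e}\|_{C^k(M_\e)}\leq C_k\e^4$ for all $k$. The estimates of that paper bound $|N_{J_\e}|$ near the vanishing spheres only by a negative power of $\e$.
\end{rem}

To discuss optimality, let $M$ be a cscK orbifold surface with $A_1$ singularities, in holomorphic normal coordinates. Let $X_i$ be the Eguchi--Hanson smoothing with parameter $t_i\in\C^*$, described in the Annex. We call $M$ \emph{rigid} if $H^1(M,T_M)=0$ and $b_1(M)=0$. We call a desingularisation \emph{tame} if $\omega_\e$ is exact on the pieces coming from the $X_i$, and if on the piece coming from $M$ the form $\omega_\e-\omega_M$ is exact and
\begin{equation}\label{eq:tame}
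(\omega_\e,J_\e)-(\omega_M,J_M)=O\big((\e/\sigma)^\gamma\big)\quad\text{for some }\gamma\in(0,1).
\end{equation}
So a tame family has the cohomology class used in \cite{Ver} and converges at some polynomial rate. The families of Theorem \ref{thm:upper} are tame.

Let $D$ be the linearisation of $J\mapsto N_J$ at $J_M$, among $\omega_M$-compatible structures. The space $\mathcal H=\ker D^*$ is finite-dimensional and contains the harmonic representatives of $H^2(M,T_M)$. We give it the $L^2$ norm. The parameters $t_i$ define an explicit linear form $\ob$ on $\mathcal H$, see \eqref{eq:defob}. Its restriction to $H^2(M,T_M)$ is given by Kas's formula \cite{Kas} for the obstruction to smoothing the nodes.

\begin{thm}\label{thm:sharp}
Let $M$ be rigid, and consider the tame desingularisations of constant Hermitian scalar curvature.
\begin{enumerate}
\item If $\sum_i|t_i|\,\Delta h(p_i)\neq0$ for some Killing potential $h$, then all of them satisfy $\liminf_{\e\to0}\e^{-2}\|N_{J_\e}\|_{L^2}>0$. Otherwise one of them satisfies $N_{J_\e}=o(\e^2)$.
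\item All of them satisfy
\[
\liminf_{\e\to0}\ \e^{-4}\|N_{J_\e}\|_{L^2}\geq\|\ob\|.
\]
If all Killing potentials are constant, then $\|\ob\|$ is the infimum of $\limsup_{\e\to0}\e^{-4}\|N_{J_\e}\|_{L^2}$ over these families.
\end{enumerate}
\end{thm}

\subsection{Outline of the method.}

Theorem \ref{thm:main} follows from a correction principle which needs no invertibility assumption. Say that a family of closed almost-Kähler manifolds has \emph{bounded geometry at scale $\sigma$} if the functions $\sigma>0$ are uniformly Lipschitz, the injectivity radius at $x$ is at least $\sigma(x)/C$, the curvature is $O(\sigma^{-2})$, and $\nabla J=O(\sigma^{-1})$. Every desingularisation has this property.

\begin{thm}\label{thm:correct}
Let $(V_\e,\omega_\e,J_\e)$ have dimension $2m\geq4$ and bounded geometry at scale $\sigma$. Let $Y_\e=O(\eta_\e/\sigma)$ be vector fields, with $\eta_\e\to0$, and fix $\delta>0$. For small $\e$ there is a smooth $\omega_\e$-compatible $J'_\e$ with
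\[
s(J'_\e)=s(J_\e)+\Div Y_\e,\qquad J'_\e-J_\e=O(\eta_\e^{1/2}),
\]
and $J_\e'=J_\e$ outside the union of the balls $B(x,\delta\sigma(x))$, $x\in\operatorname{supp}Y_\e$.
\end{thm}

We prove this one ball at a time, by compactly supported deformations in the spirit of Corvino \cite{Cor}. The linearised equation on a ball has a finite-dimensional cokernel, which we reach through the quadratic terms of oscillating solutions. This idea comes from the obstruction-free gluing of Czimek and Rodnianski \cite{CR} in general relativity, and its combination with Bogovski\u\i\ operators is due to Mao, Oh and Tao \cite{MOT}. The finite-dimensional step is a second-order openness argument, of the kind found in \cite[Chapter 20]{AgS}.

For Theorem \ref{thm:upper} we join the complex structures on the fixed shells, solve the equation modulo Killing potentials by weighted analysis as in \cite{AP1,BR,Sze}, and remove what is left with Theorem \ref{thm:correct}. For Theorem \ref{thm:sharp} we transfer a given solution back to the orbifold and test the two equations against their cokernels.

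\subsection{Examples and perspectives.}

Theorems \ref{thm:main} and \ref{thm:upper} apply to every cscK orbifold surface with canonical singularities, using Kronheimer's spaces \cite{Kro}, for which $\nu=4$. In any dimension, Stenzel's metric \cite{Ste} on $T^*S^m$ is a model for the node with $\nu=2m/(m-1)$ \cite{CH}. In both cases Moser's argument gives a Darboux chart at infinity with the same rate. Theorem \ref{thm:main} applies for instance to the conical Calabi--Yau metrics of Hein and Sun \cite{HS}. For small resolutions of threefold nodes, \eqref{eq:top} is a real restriction; compare \cite{STY}.

\emph{The exponent $2$ is optimal.} Let $M$ be the quotient of the product of two unit spheres by the simultaneous half-turn. It is rigid and has four nodes $p_{\pm\pm}$. The sum $h$ of the two height functions is a Killing potential with $\Delta h=-2h$. So the lower bound in Theorem \ref{thm:sharp}(1) holds whenever $|t_{++}|\neq|t_{--}|$.

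\emph{The exponent $4$ is optimal.} Bauer and Pignatelli \cite{BP} construct quotients of products of hyperbolic curves which have six nodes, are rigid in our sense, and whose six Kas functionals (see Lemma \ref{lem:annex}) are linearly independent. These Kähler--Einstein orbifolds satisfy Vernier's assumption, and $\ob\neq0$ for every choice of the $t_i$.

Lower bounds for $N_J$ require some control of the geometry. Indeed, Evans \cite{Eva} showed that $\|N_J\|_{L^2}$ has infimum zero over all compatible $J$ when the symplectic class is rational. We do not determine the best rate for each non-rigid surface, or for $m\geq3$.

\subsection{Organisation of the paper.}

Section \ref{sec:prelim} collects identities. Sections \ref{sec:correct}, \ref{sec:glue}, \ref{sec:eq} and \ref{sec:lower} prove Theorems \ref{thm:correct}, \ref{thm:main}, \ref{thm:upper} and \ref{thm:sharp} respectively. The Annex contains the computations on the Eguchi--Hanson space.

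\section{Almost-Kähler preliminaries.}\label{sec:prelim}

We write $g=\omega(\cdot,J\cdot)$, $dv=\omega^m/m!$, $\Delta=\Div\nabla$ and $d^cf=-df\circ J$. The divergence depends only on $\omega$. The Hamiltonian field of $h$ is $X_h$. We fix a smooth function $\chi:\R\to[0,1]$, equal to $0$ near $(-\infty,1]$ and to $1$ near $[2,\infty)$.

\subsection{Compatible almost complex structures.}

Let $E$ be the bundle of $g$-symmetric endomorphisms which anticommute with $J$. We also view its sections as symmetric $2$-tensors. Every $\omega$-compatible structure is $Je^a$ for a unique section $a$ of $E$, and its metric is $g(\cdot,e^a\cdot)$.

Given a nondegenerate $2$-form $\omega$ and any metric $g'$, polar decomposition yields a compatible structure $\J(\omega,g')$. It depends smoothly and pointwise on $(\omega,g')$, and it equals $J$ if $g'=\omega(\cdot,J\cdot)$.

\subsection{The Hermitian scalar curvature.}

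The Chern--Ricci form $\rho$ is closed and represents $2\pi c_1$, and $s\,\omega^m=2m\,\rho\wedge\omega^{m-1}$. For fixed $\omega$, the variation of $s$ is the divergence of $\pm J\nabla^*\dot J$. Equivalently,
\begin{equation}\label{eq:moment}
\int h\,\dot s\,dv=\pm\frac12\int\tr(J\dot J\,\Lie_{X_h}J)\,dv
\end{equation}
for compactly supported $\dot J$; see \cite{Don} and \cite[Section 2.3]{Ver}. The signs are universal and will play no role.

Suppose now that $J$ is Kähler and $|a|\leq1$. Integrating along $Je^{ta}$ and using $\nabla J=0$, we get
\begin{equation}\label{eq:expand}
s(Je^a)=s(J)+Pa+\Div Z(a),\qquad N_{Je^a}=Da+Z'(a),\qquad |Z|+|Z'|\leq C|a||\nabla a|.
\end{equation}
Here $Pa=\nabla^j\nabla^ka_{jk}$. If $a$ is viewed as a $(0,1)$-form with values in $T^{1,0}$, then $D$ is a nonzero multiple of $\delbar$. The adjoint $P^*h$ is the $J$-anti-invariant part of $\nabla^2h$, so $\ker P^*$ consists of the Killing potentials. If $h$ is one and $a$ has compact support, \eqref{eq:moment} gives
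\begin{equation}\label{eq:quad}
\int h\,\big(s(Je^a)-s(J)\big)\,dv=\pm\frac12\int_0^1\!\!\int\tr\big(aJ\,\Lie_{X_h}e^{ta}\big)\,dv\,dt.
\end{equation}

We have $\Lie_{X_u}g=\pm2JP^*u$. On a cscK manifold, Hamiltonian flows preserve $s$, and therefore $PJP^*=0$. On such a manifold the linearisation of $f\mapsto s(\omega+dd^cf,J)$ is the Lichnerowicz operator $-2PP^*$, which equals $-\Delta^2$ in the Ricci-flat case.

\begin{lemma}\label{lem:flux}
Let $U$ be a compact almost-Kähler manifold with boundary, possibly with a conical point. Assume that $\omega=d\alpha$, with $|\alpha|\leq Cr$ near that point. If $m\geq3$ or $b_1(\del U)=0$, then $\int_Udv$ and $\int_Us\,dv$ depend only on the germ of the structure along $\del U$.
\end{lemma}

\begin{proof}
By Stokes' theorem they are fixed multiples of $\int_{\del U}\alpha\wedge\omega^{m-1}$ and $\int_{\del U}\alpha\wedge\rho\wedge\omega^{m-2}$. The conical point contributes nothing, since $|\rho|\leq Cr^{-2}$. Adding a closed form to $\alpha_{|\del U}$ changes both integrands by exact forms.
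\end{proof}

\section{Correcting the Hermitian scalar curvature.}\label{sec:correct}

Let $B_t\subset\C^m$ be the ball of radius $t$, with its flat structure $(\omega_0,J_0)$. In this section $\|\cdot\|_k$ is the $C^{k,1/2}$ norm. A section of $E$ is a complex symmetric matrix of functions $(a^{jk})$, and $Pa$ is a nonzero multiple of $\re\sum\del_{z_j}\del_{z_k}a^{jk}$.

Let $\kk$ be spanned by the real and imaginary parts of the functions $z_j$ and $z_j\bar z_k$, and let $d=\dim\kk$. Then $P^*$ vanishes on $\R\oplus\kk$. For a compactly supported function $u$, define $\pi u\in\kk^*$ by $\pi u(h)=\int uh$.

\subsection{The linearised operator on a ball.}

\begin{lemma}\label{lem:S}
There is a pseudodifferential operator $S$ of order $-2$, preserving the property of being supported in $\bar B_1$, such that $PSu=u$ whenever $u$ is supported in $\bar B_1$, $\int u=0$ and $\pi u=0$.
\end{lemma}

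\begin{proof}
Fix $\vartheta\in C_c^\infty(B_1)$ of integral $1$. Bogovski\u\i's operator $\mathcal B$ is pseudodifferential of order $-1$, preserves support in $\bar B_1$, and satisfies $u=\Div\mathcal Bu+(\int u)\vartheta$; see \cite[Section 3]{CM}. Using this identity three times, we obtain
\[
u=\sum\del_i\del_j\del_k\mathcal B_k\mathcal B_j\mathcal B_iu+K_1u,
\]
where $K_1$ is smoothing, with values in the span of the derivatives of $\vartheta$ of order at most two.

A monomial of degree three in the $\del_{z_j},\del_{\bar z_j}$ has two factors of the same type. Hence the first term is $PS_1u$, with $S_1$ of order $-2$. The terms of $K_1u$ of the form $\re(c\,\del_{z_j}\del_{z_k}\vartheta)$ can be absorbed in the same way. Thus $u=PSu+Ku$, where $Ku$ is a real-valued combination of $\vartheta$, its first derivatives and the $\del_{z_j}\del_{\bar z_k}\vartheta$. Integration by parts shows that the pairing of these combinations with $\R\oplus\kk$ is block triangular and nondegenerate. As $PSu$ is orthogonal to $\R\oplus\kk$, the hypotheses give $Ku=0$.
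\end{proof}

\subsection{Behavior of the quadratic part.}

For $w\in C_c^\infty(B_1,E)$, let $q(w)\in\kk^*$ be the term of order two in the expansion of $-\pi s(J_0e^w)$. By \eqref{eq:quad},
\[
q(w)(h)=\pm\frac14\int\tr(wJ_0\Lie_{X_h}w).
\]

\begin{lemma}\label{lem:waves}
There are a basis $(e_j)$ of $\kk^*$ and Euclidean spaces $W_j^\pm\subset C_c^\infty(B_1,E)\cap\ker P$ of dimension $d+1$, supported in $2d$ disjoint balls, such that
\[
\big|q(w)\mp|w|^2e_j\big|\leq\tfrac14|w|^2\qquad\text{for }w\in W_j^\pm.
\]
Here $\kk^*$ carries the $\ell^1$ norm of the basis.
\end{lemma}

\begin{proof}
The forms $h\mapsto\xi(X_h(x))$, with $x\in B_1$ and $\xi$ a unit covector, span $\kk^*$, because $\kk$ contains no nonzero constant. Choose a basis $(e_j)$ among them, given by pairs $(x_j,\xi_j)$. Choose disjoint small balls $B_j^\pm$ close to $x_j$, and in each a $(d+1)$-dimensional space of real test functions $\psi$.

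Fix one ball, and take unitary coordinates with $\xi_j=d\re z_1$. For real $\Lambda$, put $\phi=\Lambda^{-2}\psi\,e^{i\Lambda\re z_1}$ and
\[
w^{11}=\del_{z_2}^2\phi,\qquad w^{12}=w^{21}=-\del_{z_1}\del_{z_2}\phi,\qquad w^{22}=\del_{z_1}^2\phi,
\]
the other entries being zero. This uses $m\geq2$. Then $Pw=0$. As $|\Lambda|\to\infty$, the matrix $e^{-i\Lambda\re z_1}w$ is within $C|\Lambda|^{-1}\|\psi\|_{L^2}$ in $C^1$ of the matrix whose only nonzero entry is $-\psi/4$, in position $22$. Now $\tr(aJ_0a')$ is a nonzero multiple of $\operatorname{Im}\sum\overline{a^{jk}}a'^{jk}$, and $\Lie_{X_h}-\nabla_{X_h}$ has order zero. So for some constant $c_0\neq0$,
\[
\Big|q(w)(h)-c_0\Lambda\int\psi^2\,\xi_j(X_h)\Big|\leq C|h|\int\psi^2.
\]
Choose the sign of $\Lambda$ so that $\pm c_0\Lambda>0$, and set $|w|^2=|c_0\Lambda|\int\psi^2$. The lemma follows if the balls are close enough to the $x_j$ and $|\Lambda|$ is large.
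\end{proof}

These spaces are now fixed, and we let $W$ be their sum.

\subsection{The nonlinear equation on a ball.}

\begin{prop}\label{prop:local}
There is $\eta_0>0$ with the following property. Let $b\in C^\infty(\bar B_2,E)$, and let $f$ be smooth and supported in $\bar B_1$, with $\int f=0$ and $\|b\|_2+\|f\|_0\leq\eta_0$. Then there is a smooth section $a$, supported in $\bar B_1$, with
\[
s(J_0e^{b+a})=s(J_0e^b)+f,\qquad\|a\|_{k+2}\leq C_k\|f\|_k^{1/2}\quad(k\geq0).
\]
The constant $C_k$ depends only on $m$, $k$ and a bound for $\|b\|_{k+2}+\|f\|_k$.
\end{prop}

\begin{proof}
\emph{Reduction.} Let $\mathcal N_b(a)=s(J_0e^{b+a})-s(J_0e^b)-Pa$. This is a smooth function of $(b,a)\in C^{2,1/2}\times C^{2,1/2}$ with values in $C^{0,1/2}$. It is supported in the support of $a$, has integral zero by \eqref{eq:moment}, and has zero derivative at $(0,0)$. By the implicit function theorem, for small $(b,f,w)$ with $w\in W$, the equation
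\begin{equation}\label{eq:u}
u=f-\mathcal N_b(w+Su)
\end{equation}
has a unique small solution $u\in C^{0,1/2}$ supported in $\bar B_1$. It depends smoothly on $(b,f,w)$, has integral zero, and vanishes when $f=0$ and $w=0$. In particular $\|u\|_0\leq C(\|f\|_0+|w|)$. If $\pi u=0$, then $a=w+Su$ satisfies $Pa=u$ by Lemma \ref{lem:S}, so it solves our equation.

\emph{Choice of $w$.} Let $\ell_b:W\to\kk^*$ be the derivative of $\pi u$ in $w$ at $(b,0,0)$. When $b=0$ and $f=0$, the term of order two of $\pi u$ is $q(w)$. Taylor's formula therefore gives
\[
|\pi u-\ell_bw-q(w)|\leq C\big(\|f\|_0+\|b\|_2|w|^2+|w|^3\big).
\]
Since $\dim W_j^\pm>d$, we can pick unit vectors $w_j^\pm\in W_j^\pm\cap\ker\ell_b$. For $y=\sum y_je_j\in\kk^*$, set
\[
w(y)=\sum_j|y_j|^{1/2}\,w_j^{\operatorname{sign}y_j}.
\]
This is continuous in $y$, and $\ell_bw(y)=0$. The supports being disjoint, Lemma \ref{lem:waves} gives $|q(w(y))-y|\leq|y|/4$. Let $\Phi(y)$ be the value of $\pi u$ at $w=w(y)$. For small $\eta_0$ and $y$ we obtain
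\[
|\Phi(y)-y|\leq\tfrac12|y|+C\|f\|_0.
\]
So $y\mapsto y-\Phi(y)$ preserves the ball $|y|\leq2C\|f\|_0$, and Brouwer's theorem provides a zero of $\Phi$ there. We have found a solution with $|w|+\|u\|_0\leq C\|f\|_0^{1/2}$.

\emph{Regularity.} The function $s(J_0e^b)$ has the form $A(b)\del^2b+A'(b,\del b)$. Hence \eqref{eq:u} reads
\[
u+HTu=F,\qquad H=A(b+a)-A(0),\quad T=\del^2S,
\]
where $F-f$ is a smooth function of $\del^2w$, the $1$-jet of $a$ and the $2$-jet of $b$, which vanishes when $a$ and $w$ do. We cut off $H$ and the kernel of $T$ outside $\bar B_1$. For small $\eta_0$, the operator $HT$ has norm at most $1/2$ on $C^{0,1/2}(\C^m)$.

Suppose that $u\in C^{j,1/2}$. Then $H,F\in C^{j+1,1/2}$ and $\|F\|_{j+1}\leq C(\|f\|_{j+1}+|w|+\|u\|_j)$. Apply $j$ derivatives and one difference quotient to the equation. The commutators of an operator of order zero with derivatives and difference quotients are uniformly of order zero. Inverting $1+HT$, we find $u\in C^{j+1,1/2}$ and $\|u\|_{j+1}\leq C(\|F\|_{j+1}+\|u\|_j)$. Induction completes the proof.
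\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:correct}]
Let $\delta'>0$ be small. Take normal coordinates at $x$ in a unitary frame, and rescale lengths by $(\delta'\sigma(x))^{-1}$. On $B_3$ the structure is then within $C_k\delta'$ of $(\omega_0,J_0)$ in $C^k$. Moser's argument with the radial primitive gives a chart $\phi_x:B_2\to V_\e$ in which the rescaled form is $\omega_0$ and $J_\e=J_0e^b$, with $\|b\|_k\leq C_k\delta'$. Fix $\delta'\ll\delta$, independent of $x$ and $\e$, so that $\|b\|_2\leq\eta_0/2$.

Choose a maximal family of points $x$ for which the $\phi_x(B_{1/10})$ are disjoint. As $\sigma$ is nearly constant on each chart, the $\phi_x(B_{1/2})$ cover $V_\e$, and each $\phi_x(B_2)$ meets a bounded number of the others. So the charts split into $n_0$ classes of pairwise disjoint ones, with $n_0$ independent of $\e$. Take a partition of unity $\zeta_x=O(1)$ with $\zeta_x$ supported in $\phi_x(B_1)$. The functions $f_x=(\delta'\sigma(x))^2\Div(\zeta_xY_\e)$ have integral zero, and $\|f_x\|_k\leq C_k\eta_\e$.

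Apply Proposition \ref{prop:local} in all charts of the first class. This adds exactly the corresponding terms $\Div(\zeta_xY_\e)$ to $s$, and changes $J_\e$ by $O(\eta_\e^{1/2})$. For small $\e$ the hypotheses of the proposition still hold in every chart, with uniform bounds, and we pass to the next class. After $n_0$ steps we reach $J_\e'$. Charts with $f_x=0$ produce no change.
\end{proof}

\begin{rem}
The exponent $1/2$ cannot be improved. To see this, apply \eqref{eq:quad} on $\C P^m$ with $\Div Y=\eta h$, where $h$ is a nonzero Killing potential of mean zero.
\end{rem}

\section{The connected sum.}\label{sec:glue}

The conditions of Theorem \ref{thm:main} are necessary. The constants $s(J_\e)$ converge to $s(J_M)$, and then $s(J_i)=\lim\e^2s(J_\e)=0$. The class $(\e^{-2}[\omega_\e]_{|\Sigma_i})_i$ lies in the image of $H^2(M^*,\R)$, hence so does its limit. We now assume these conditions, and write $c=s(J_M)$.

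\subsection{The approximate solution.}

By \eqref{eq:top} there is a closed $2$-form $\beta$ on $M^*$ which, near $p_i$, is the pull-back of a form on $\Sigma_i$ in the class $[\omega_i]_{|\Sigma_i}$. Then $\beta=O(r^{-2})$. We take $\beta=0$ if all these classes vanish. The periods of $\omega_M$ on $\{r\}\times\Sigma_i$ are independent of $r$ and bounded by $Cr^2$, so they are zero.

Let $r_\e=\sqrt\e$. On the annuli $\{r_\e\leq\sigma\leq2r_\e\}$, the form $\omega_M+\e^2\beta-\e^2\omega_i$ is exact and $o(1)$. The Poincaré lemma on the fixed annulus $[1,2]\times\Sigma_i$ gives it a primitive $\alpha=o(r_\e)$. With $\chi=\chi(\sigma/r_\e)$, put
\[
\hat\omega=\e^2\omega_i+d(\chi\alpha),\qquad\hat J=\J\big(\hat\omega,\ \chi g_M+(1-\chi)\e^2g_i\big),
\]
where $\hat\omega$ is continued by $\e^2\omega_i$ inside the annuli and by $\omega_M+\e^2\beta$ outside. This is a desingularisation. All the rescaled limits in Definition \ref{def:desing} have $s=0$, the cones being themselves rescaled limits of the $X_i$. Consequently
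\begin{equation}\label{eq:error}
s(\hat J)-c=o(\sigma^{-2}).
\end{equation}

\subsection{The error as a divergence.}

\begin{lemma}\label{lem:div}
If $e=O(\eta\sigma^{-2})$ has integral zero on $(M_\e,\hat\omega)$, then $e=\Div Y$ with $Y=O(\eta/\sigma)$. If $e$ is supported in $\{\sigma\leq2r_\e\}$ and has integral zero on each component of this set, then $Y$ can be taken with support in $\{\sigma\leq Cr_\e\}$.
\end{lemma}

\begin{proof}
Let $\sigma_j=2^jR_1\e$, and let $n$ be maximal with $2\sigma_n\leq r_1$. Cover $M_\e$ by the bulk $\{\sigma>r_1/4\}$ and, near each $p_i$, by $A_0=\{\sigma<2\sigma_0\}$ and $A_j=\{\sigma_j/2<\sigma<2\sigma_j\}$ for $1\leq j\leq n$. Up to rescaling, these sets belong to a fixed finite list of connected manifolds.

Decompose the form $e\,dv$ with a subordinate partition of unity which is $O(1)$, and let $e_j$ be the piece in $A_j$. The numbers $m_j=\int(e_0+\dots+e_j)$ satisfy $|m_j|\leq C\eta\sigma_j^{2m-2}$, because $2m-2>0$. Let $\vartheta_j$ be the dilate of a fixed top form of integral $1$, supported in $\{\sigma_j<\sigma<2\sigma_j\}$. With $m_{-1}=0$, the form
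\[
e_j+m_{j-1}\vartheta_{j-1}-m_j\vartheta_j
\]
is supported in $A_j$, is $O(\eta\sigma_j^{-2})$, and has integral zero. By the Poincaré lemma with compact supports, it has a primitive $O(\eta/\sigma_j)$ supported in $A_j$. The remainder of $e\,dv$ is supported in the bulk, is $O(\eta)$ and has integral zero, so it is treated likewise. Define $Y$ by letting $\iota_Ydv$ be the sum of the primitives. Under the last hypothesis, all the forms outside $\{\sigma\leq Cr_\e\}$ vanish.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Since $\int\sigma^{-2}dv$ is bounded, \eqref{eq:error} shows that the mean $c_\e$ of $s(\hat J)$ tends to $c$. By Lemma \ref{lem:div}, $c_\e-s(\hat J)=\Div Y$ with $Y=o(1/\sigma)$. Theorem \ref{thm:correct} gives $J_\e=\hat J+o(1)$ with $s(J_\e)=c_\e$, and $(\hat\omega,J_\e)$ is the required desingularisation.

Under the additional hypotheses, $\beta=0$, so $(\hat\omega,\hat J)=(\omega_M,J_M)$ for $\sigma\geq2r_\e$. Compare a component of $\{\sigma\leq3r_\e\}\subset M_\e$ with the corresponding neighborhood of $p_i$ in $M$. Both symplectic forms are exact; on $M$, radial integration gives a primitive of size $Cr$. By Lemma \ref{lem:flux}, $s(\hat J)-c$ has integral zero on the component. Thus $c_\e=c$, and both $Y$ and $J_\e-\hat J$ can be taken with support in $\{\sigma\leq Cr_\e\}$.
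\end{proof}

\section{The equation for Kähler data.}\label{sec:eq}

We assume (K) and prove Theorem \ref{thm:upper}.

\subsection{A better approximate solution.}

Let $\chi_\e=\chi(\sigma/(R_1\e))$, with $R_1$ large. On the $i$-th component of $\{\sigma\leq r_0'\}$, keep the complex structure $J_i$ and set
\[
\omega'=\e^2\omega_i+dd^c_{J_i}(\chi_\e\varphi).
\]
Then $\omega'-\e^2\omega_i=O(\sigma^\lambda)$, and $(\omega',J_i)-(\omega_M,J_M)=O((\e/\sigma)^\nu)$ for $\sigma>R_1\e$. Using the first estimate for $\sigma\leq\sqrt\e$ and the second elsewhere, we see that $\omega'$ is a Kähler form for small $\e$.

On $\mathcal A$ we have $\omega_M-\omega'=d(d^c_{J_M}\varphi-d^c_{J_i}\varphi)$. With a fixed cut-off function, we interpolate this primitive and the two metrics, and apply $\J$. We obtain a desingularisation $(\hat\omega,\hat J,\hat g)$, equal to $(\omega',J_i)$ inside the shells and to $(\omega_M,J_M)$ outside. The tensor $N_{\hat J}$ is supported in $\mathcal A$ and is $O(\e^\nu)$. Let $\hat s=s(\hat\omega,\hat J)$.

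\begin{lemma}\label{lem:approx}
We have $\hat s-c=O(\sigma^{\lambda-2}(\e/\sigma)^\nu)$. In case (2) of Theorem \ref{thm:upper}, $|\int_U(\hat s-c)\,d\hat v|\leq C\e^4$ for each component $U$ of $\{\sigma\leq r_0\}$.
\end{lemma}

\begin{proof}
The first estimate is clear for $\sigma\leq2R_1\e$ and for $\sigma\geq r_0$. In between, $\hat g=g_C+k_1+k_2+k_3$, where
\[
k_1=\e^2g_i-g_C=O((\e/\sigma)^\nu),\qquad k_2=g_M-g_C=O(\sigma^\lambda),\qquad k_3=O(\sigma^\lambda(\e/\sigma)^\nu).
\]
The metrics $g_C$, $g_C+k_1$ and $g_C+k_2$ have scalar curvatures $0$, $0$ and $c$. So $\hat s-c$ is the sum of a mixed second difference of the Riemannian scalar curvature in the directions $k_1,k_2$ and of a first difference in the direction $k_3$. Both have the stated size.

For the second estimate, Ricci-flatness of the models gives
\[
\hat s=-\Delta_{\hat g}\log\big(\hat\omega^2/(\e^2\omega_i)^2\big)\ \text{ on }U,\qquad c=-\Delta_{g_M}\log\big(\omega_M^2/\omega_C^2\big)\ \text{ on }U',
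\]
where $U'\subset M$ is the corresponding orbifold ball. Hence $\int_U\hat s\,d\hat v$ and $\int_{U'}c\,dv_M$ are integrals over $\{r=r_0\}$, whose integrands differ by $O(\e^4)$. The same is true of $\int_U(\hat\omega^2-(\e^2\omega_i)^2)$ and $\int_{U'}(\omega_M^2-\omega_C^2)$. Finally $\int_U(\e^2\omega_i)^2-\int_{U'}\omega_C^2$ is a constant multiple of $\e^4$. So the volumes of $U$ and $U'$ also differ by at most $C\e^4$.
\end{proof}

\subsection{The linearised operator.}

For a function $f$, let $\omega_f=\hat\omega+dd^c_{\hat J}f$ and $J_f=\J(\omega_f,g_f')$, where $g_f'$ is the symmetric part of $\omega_f(\cdot,\hat J\cdot)$. The anti-invariant part of $\omega_f$ is a contraction of $N_{\hat J}$ with $df$, and $J_f=\hat J$ wherever it vanishes. So $(\omega_f,J_f)$ is Kähler outside $\mathcal A$. Write
\[
s(\omega_f,J_f)=\hat s+L_\e f+Q_\e(f),
\]
with $L_\e$ linear. This expression depends only on the $3$-jet of $df$.

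Let $\|f\|$ be the scale-invariant $C^{3,1/2}$ norm of $\sigma^{1/2}df$, and let $\|u\|'$ be the scale-invariant $C^{0,1/2}$ norm of $\sigma^{7/2}u$. Then $|\nabla^2f|\leq C\e^{-3/2}\|f\|$. Taylor's formula on balls of radius comparable to $\sigma$ gives
\begin{equation}\label{eq:Q}
|Q_\e(f)|\leq C\sigma^{-5}\|f\|^2,\qquad\|Q_\e(f)-Q_\e(f')\|'\leq C\e^{-3/2}(\|f\|+\|f'\|)\,\|f-f'\|,
\end{equation}
as long as $\e^{-3/2}(\|f\|+\|f'\|)$ is small.

The Killing potentials on $M^*$ with $dh=O(r^{-1/2})$ are bounded and form a finite-dimensional space. Take a basis $1,h_1,\dots,h_n$ with $\int h_j\,dv_M=0$, and a ball $B\Subset\mathcal A$. A Killing field which vanishes on $B$ is zero. So there are $\psi_j\in C_c^\infty(B)$ with $\int\psi_j\,dv_M=0$ and $\int\psi_jh_k\,dv_M=\delta_{jk}$. Let $\mathcal F$ be the space of $f\in C^{4,1/2}(M_\e)/\R$ with $\int f\psi_j\,dv_M=0$ for all $j$.

\begin{prop}\label{prop:inverse}
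For small $\e$, the map
\[
\mathcal F\times\R\times\R^n\to C^{0,1/2}(M_\e),\qquad(f,\mu,b)\mapsto L_\e f-\mu-\sum b_j\psi_j,
\]
is invertible. Its inverse is uniformly bounded for the norms $\|f\|+|\mu|+|b|$ and $\|\cdot\|'$.
\end{prop}

\begin{proof}
The map has index zero, so it suffices to prove the a priori estimate. If this fails, there are triples of norm $1$, along a sequence $\e\to0$, whose images tend to zero. A subsequence converges on compact subsets of $M^*$ to a solution of
\[
-2PP^*f=\mu+\sum b_j\psi_j,\qquad df=O(r^{-1/2}).
\]
Pair this equation with $1$, with the $h_k$, and then with $f$. The boundary terms at radius $r$ are at most $Cr^{2m-7/2}$, and tend to zero. We find successively $\mu=0$, $b=0$ and $P^*f=0$. By the conditions defining $\mathcal F$, the limit $f$ is constant.

Along the sequence, then, $\|L_\e f\|'\to0$ and $\|f\|\to1$. By Schauder estimates, $\sigma^{1/2}|df|$ is bounded below at some points $x_\e$, and necessarily $\sigma(x_\e)\to0$. Rescale lengths by $\sigma(x_\e)^{-1}$. The functions $\sigma(x_\e)^{-1/2}(f-f(x_\e))$ subconverge to a nonconstant function $u$, on a rescaled $X_i$ or on $C_i$, with $\Delta^2u=0$ and $du=O(r^{-1/2})$.

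On both spaces, a subharmonic function bounded in absolute value by $Cr^{-p}$, with $0<p<2$, is nonpositive. This is the maximum principle; on the cone one compares with small multiples of the harmonic function $1+r^{2-2m}$. Applied to $\pm\Delta u$, it gives $\Delta u=0$. Then $|du|^2$ is subharmonic by Bochner's formula, so $du=0$. This is a contradiction.
\end{proof}

\subsection{The nonlinear equation.}

Let $\kappa=\min(\lambda+3/2,\nu)>3/2$. By Lemma \ref{lem:approx}, $\|\hat s-c\|'\leq C\e^\kappa$. We solve
\begin{equation}\label{eq:modulo}
s(\omega_f,J_f)=c+\mu+e_\e,\qquad e_\e:=\sum b_j\psi_j\,\frac{\omega_M^m}{\omega_f^m}.
\end{equation}
The factor $\omega_M^m/\omega_f^m$ makes $e_\e$ have integral zero, and on the ball of radius $C\e^\kappa$ it only adds a term whose Lipschitz constant tends to zero. By Proposition \ref{prop:inverse} and \eqref{eq:Q}, the contraction principle gives a solution with $\|f\|+|\mu|+|b|\leq C\e^\kappa$.

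Elliptic regularity on rescaled balls shows that $f$ is smooth and $df=O(\e^\kappa\sigma^{-1/2})$. Therefore
\begin{equation}\label{eq:size}
\omega_f-\hat\omega=O(\e^{\kappa-3/2}),\qquad J_f-\hat J=O(\e^{\nu+\kappa}),
\end{equation}
and $(\omega_f,J_f)$ is a desingularisation.

\begin{lemma}\label{lem:b}
In case (2) of Theorem \ref{thm:upper}, $|b|\leq C\e^4$.
\end{lemma}

\begin{proof}
Here $\kappa=7/2$, and the $h_k$ are smooth on the orbifold by Hartogs' theorem. Subtract $c$ from \eqref{eq:modulo}, multiply by $\chi_\e h_k$ and integrate against $dv_M$. The right-hand side gives $b_k$, with an error of at most $C\e^7$. With $L_M=-2PP^*$, the left-hand side splits into four terms, each bounded by $C\e^4$.
\begin{itemize}
\item In $\int\chi_\e h_k(\hat s-c)$, the region $\sigma\geq r_0$ contributes at most $C\e^4$. On the rest, replacing $\chi_\e h_k\,dv_M$ by $h_k(p_i)\,d\hat v$ costs at most $C\int(\sigma+(\e/\sigma)^4)(\e/\sigma)^4\leq C\e^4$. Then Lemma \ref{lem:approx} applies.
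\item We have $|\int\chi_\e h_k(L_\e-L_M)f|\leq C\int(\e/\sigma)^4(\e/\sigma)^{7/2}\leq C\e^4$.
\item The integral $\int\chi_\e h_kL_Mf$ equals $-2\int\langle P^*(\chi_\e h_k),P^*f\rangle$. The first factor is supported where $\sigma\leq2R_1\e$. There it is $O(\e^{-2})$, and the second factor is $O(\e^2)$.
\item By \eqref{eq:Q}, $\int\chi_\e|Q_\e(f)|\leq C\e^7\int\sigma^{-5}\leq C\e^6$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:upper}]
Each $\psi_j\omega_M^m$ has a primitive supported in $B$. Hence $-e_\e=\Div Y$ for the volume form of $\omega_f$, with $Y=O(|b|)$ supported in $B$. Theorem \ref{thm:correct} gives an $\omega_f$-compatible $J_\e$ with $s(J_\e)=c+\mu$, such that $J_\e-J_f$ is supported in $\mathcal A$ and is $O(|b|^{1/2})$. Thus
\begin{equation}\label{eq:Nfinal}
N_{J_\e}=O(\e^\nu+|b|^{1/2}).
\end{equation}
In general $|b|\leq C\e^{3/2}$. In case (1) we have $n=0$, and in case (2) we use Lemma \ref{lem:b}.
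\end{proof}

\section{Lower bounds for the Nijenhuis tensor.}\label{sec:lower}

We now work in the setting of Theorem \ref{thm:sharp}. The operators $P$ and $D$ are those of the compact orbifold $M$, and $P_0$, $D_0$ are their flat versions. The symbol of $D$ is the wedge product with $\xi^{0,1}$, from $S^2\Lambda^{0,1}$ to $\Lambda^{0,2}\otimes\Lambda^{0,1}$. It is onto, so $\mathcal H$ is finite-dimensional and consists of smooth tensors.

Tensors of odd rank vanish at the nodes. Hence $|\theta|\leq Cr$ for $\theta\in\mathcal H$, and $|X_h|\leq Cr$ for a Killing potential $h$. Let $\theta_i^{(1)}$ and $h_i^{(2)}$ be their Taylor terms at $p_i$ of degree one and two.

At infinity, $J_i=J_0\exp(\mathfrak a_i+O(r^{-8}))$ with $\mathfrak a_i$ homogeneous of degree $-4$. Since $J_i$ is scalar-flat Kähler, $P_0\mathfrak a_i$ and $D_0\mathfrak a_i$ vanish away from the origin. With $\chi=\chi(r)$, we define
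\begin{equation}\label{eq:defob}
\bal(h)=\sum_i\int_{\C^2/\pm1}h_i^{(2)}P_0(\chi\mathfrak a_i),\qquad\ob(\theta)=\sum_i\int_{\C^2/\pm1}\big\langle D_0(\chi\mathfrak a_i),\theta_i^{(1)}\big\rangle.
\end{equation}
By Lemma \ref{lem:annex}, $\bal(h)$ is a fixed nonzero multiple of $\sum|t_i|\Delta h(p_i)$.

\begin{prop}\label{prop:key}
Let $(\omega_\e,J_\e)$ be a tame desingularisation with $s(J_\e)=c_\e+e_\e$. Assume that $c_\e$ is constant, and that $e_\e=O(\e^4)$ has integral zero and is supported in a fixed ball $B\Subset M^*$. Put $n_\e=\|N_{J_\e}\|_{L^2}$. Fix a Killing potential $h$ and $\theta\in\mathcal H$. There is $C$ such that, for all large $R$ and all $\e<\e(R)$,
\begin{align}
\Big|\e^4\bal(h)+\int he_\e\,dv_M\Big|&\leq C\big(R^{-\gamma}\e^4+n_\e^2\big),\label{eq:key1}\\
\Big|\e^4\ob(\theta)+\int_{r\geq2R\e}\langle N_{J_\e},\theta\rangle\,dv_M\Big|&\leq C\big(R^{-\gamma}(\e^4+n_\e)+n_\e^2\big).\label{eq:key2}
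\end{align}
\end{prop}

The proof takes three steps. We set $\tau=R\e$. Constants are independent of $R$, and $\e$ is small in terms of $R$.

\subsection{Back to the orbifold.}

On the annuli $\{\tau\leq r\leq2\tau\}$ we can write $\omega_\e-\omega_M=d\alpha$, with $\alpha=o(\tau)$ for fixed $R$. With $\chi=\chi(r/\tau)$, put
\[
\tilde\omega=\omega_M+d(\chi\alpha),\qquad\tilde J=\J\big(\tilde\omega,\chi g_\e+(1-\chi)g_M\big).
\]
This defines an almost-Kähler structure on $M$, with metric $\tilde g$, equal to $(\omega_M,J_M)$ for $r\leq\tau$ and to $(\omega_\e,J_\e)$ for $r\geq2\tau$. The links being rational homology spheres, $[\tilde\omega]=[\omega_M]$.

After rescaling by $\tau$, the structure on the $i$-th annulus converges to $(\omega_0,J_0\exp(R^{-4}\chi\mathfrak a_i+O(R^{-8})))$. On that annulus we thus have
\begin{equation}\label{eq:annulus}
\begin{aligned}
\tau^2\big(s(\tilde J)-c\big)&=R^{-4}P_0(\chi\mathfrak a_i)(\cdot/\tau)+O(R^{-8}),\\
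\tau N_{\tilde J}&=R^{-4}D_0(\chi\mathfrak a_i)(\cdot/\tau)+O(R^{-8}).
\end{aligned}
\end{equation}

By Lemma \ref{lem:flux}, corresponding components of $\{\sigma\leq3\tau\}\subset M_\e$ and $\{r\leq3\tau\}\subset M$ have the same volume and the same total curvature $\int s\,dv$. So $c_\e$ is the mean of $s(\tilde J)$, which is $c$ for cohomological reasons. It follows that $s(\tilde J)-c$ has integral zero on each annulus. Hence $s(\tilde J)-c=\Div\tilde Y$, where $|\tilde Y|\leq CR^{-4}\tau^{-1}$ on the annuli, $|\tilde Y|\leq C\e^4$ on $B$, and $\tilde Y=0$ elsewhere. In particular
\begin{equation}\label{eq:sources}
\|r\tilde Y\|_{L^2}+\|rN_{\tilde J}\|_{L^2}\leq C(R^{-2}\e^2+n_\e).
\end{equation}

\subsection{Fixing the gauge.}

\begin{lemma}\label{lem:gauge}
There is a $C^{3,1/2}$ diffeomorphism $\phi=\exp v$ of $M$, with $|\nabla v|+|v|/r\leq CR^{-\gamma}$, such that
\[
\phi^*\tilde\omega=\omega_M,\qquad\phi^*\tilde J=J_Me^a,\qquad P(J_Ma)=0,\qquad|a|\leq CR^{-\gamma}.
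\]
\end{lemma}

\begin{proof}
Let $\varsigma=(r^2+\tau^2)^{1/2}$, and let $[T]_k$ be the $C^{k,1/2}$ norm of $(\varsigma/\tau)^\gamma T$ at scale $\varsigma$. By \eqref{eq:tame}, $[\tilde\omega-\omega_M]_k+[\tilde g-g_M]_k\leq C_kR^{-\gamma}$.

A pseudodifferential operator of order zero on $M$ is bounded for $[\cdot]_k$, uniformly in $\tau$. To see this near a point $x$, cut its argument in two. The part supported within $\varsigma(x)/2$ of $x$ is handled by the usual Hölder estimate, after rescaling. The other part is handled by the kernel bounds $|\nabla_x^jK(x,y)|\leq C\,d(x,y)^{-4-j}$, together with
\[
\int_{d(x,y)\geq\varsigma(x)/4}d(x,y)^{-4}\varsigma(y)^{-\gamma}\,dy\leq C\varsigma(x)^{-\gamma}.
\]

Let $\Pi$ be the $L^2$ projection of symmetric $2$-tensors onto the space of tensors $\Lie_{X_u}g_M=\pm2J_MP^*u$. As $PP^*$ is elliptic, $\Pi$ is pseudodifferential of order zero. For $\phi_v(x)=\exp_xv(x)$, consider
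\[
G(v)=\big(\phi_v^*\tilde\omega-\omega_M,\ \Pi\log(g_M^{-1}\phi_v^*\tilde g)\big),\qquad G_0v=\big(d\iota_v\omega_M,\ \Pi\Lie_vg_M\big).
\]
Both take values in the product of the space of exact forms with the range of $\Pi$. On this product $G_0$ has a right inverse of order $-1$: solve for the first component by Hodge theory, then add a Hamiltonian field to adjust the second. By the previous paragraph, this inverse is uniformly bounded for the norms $[\cdot]_2$ and $[\nabla v]_2$.

Vector fields vanish at the nodes and $\gamma<1$, so $|v|\leq Cr(\tau/\varsigma)^\gamma[\nabla v]_2$. The pull-backs in $G$ are pointwise functions of $(v,\nabla v)$. It follows that $[G(0)]_2\leq CR^{-\gamma}$, and that $G-G_0$ has Lipschitz constant at most $C(R^{-\gamma}+\eta)$ on a small ball $[\nabla v]_2\leq\eta$. For large $R$, the contraction principle gives a zero of $G$ with $[\nabla v]_2\leq CR^{-\gamma}$. The tensor $a=\log(g_M^{-1}\phi_v^*\tilde g)$ is then a section of $E$, and $\Pi a=0$ means $P(J_Ma)=0$.
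\end{proof}

\subsection{A weighted estimate.}

This is the only step which uses rigidity.

\begin{lemma}\label{lem:L2}
If a section $a$ of $E$ satisfies $Pa=\Div Y$ and $P(J_Ma)=0$, then
\[
\mathcal E(a):=\|a\|_{L^2}+\|r\nabla a\|_{L^2}\leq C\big(\|rDa\|_{L^2}+\|rY\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
View $a$ as a $T^{1,0}$-valued $(0,1)$-form, and let $\mathcal G$ denote Dolbeault Green operators. Since $H^1(M,T_M)=0$, we have $a=\delbar v+a'$ with $a'=\delbar^*\mathcal G\delbar a$. Let $v^\flat$ be the $(0,1)$-form dual to $v$. As $a$ is symmetric, $\delbar v^\flat$ is a fixed multiple of the skew part of $a'$. Since $b_1(M)=0$, we also have $v^\flat=\delbar u+\delbar^*\mathcal G\delbar v^\flat$ for a complex function $u$. Altogether,
\[
a=P^*u_1+J_MP^*u_2+A(Da),
\]
with $u_1,u_2$ real and $A$ pseudodifferential of order $-1$.

Apply $P$ and $PJ_M$, and use $PJ_MP^*=0$. This gives $PP^*u_1=\Div Y-PA(Da)$ and $PP^*u_2=PJ_MA(Da)$. Hence $a=A_1(Da)+A_2Y$, with $A_1$ and $A_2$ of order $-1$.

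In dimension four, $r^2$ is a Muckenhoupt weight for the exponent $2$. So operators of order zero are bounded on $L^2(r^2dv)$ \cite[Chapters V and VI]{Stein}. This bounds $\|ra\|_{L^2}+\|r\nabla a\|_{L^2}$, which controls $\|a\|_{L^2}$ by Hardy's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Take $\phi$ and $a$ from Lemma \ref{lem:gauge}. By \eqref{eq:expand},
\[
Pa=\Div\big(\phi^*\tilde Y-Z(a)\big),\qquad Da=\phi^*N_{\tilde J}-Z'(a).
\]
Lemma \ref{lem:L2} and \eqref{eq:sources} give $\mathcal E(a)\leq C(R^{-2}\e^2+n_\e)+CR^{-\gamma}\mathcal E(a)$. For large $R$ the last term is absorbed. Now use \eqref{eq:quad} with $|X_h|\leq Cr$, and $D^*\theta=0$ with $|\theta|\leq Cr$. We obtain
\[
\Big|\int h\,\phi^*\big(s(\tilde J)-c\big)\,dv_M\Big|+\Big|\int\langle\phi^*N_{\tilde J},\theta\rangle\,dv_M\Big|\leq C\mathcal E(a)^2\leq C(R^{-4}\e^4+n_\e^2).
\]

Change variables by $\phi$. Volume forms and inner products change by a relative error $CR^{-\gamma}$. The function $h$ changes by at most $CR^{-\gamma}r^2$, and $\theta$ by at most $CR^{-\gamma}r$. On the $i$-th annulus we may subtract $h(p_i)$ from $h$, because $s(\tilde J)-c$ has integral zero there.

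By \eqref{eq:annulus} and $\tau^4R^{-4}=\e^4$, the annuli then contribute $\e^4\bal(h)$ and $\e^4\ob(\theta)$, with errors at most $CR^{-\gamma}\e^4$. The region $r\geq2\tau$ contributes the integrals in \eqref{eq:key1} and \eqref{eq:key2}, with errors at most $CR^{-\gamma}\e^4$ and $CR^{-\gamma}n_\e$. The region $r\leq\tau$ contributes nothing.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}.}

(1) Suppose that $\bal(h)\neq0$. Use \eqref{eq:key1} with $e_\e=0$, and fix $R$ so that $CR^{-\gamma}\leq|\bal(h)|/2$. Then $Cn_\e^2\geq|\bal(h)|\,\e^4/2$ for small $\e$.

Suppose instead that $\bal=0$. The solution of \eqref{eq:modulo} is tame by construction and by \eqref{eq:size}. By Lemma \ref{lem:b}, Proposition \ref{prop:key} applies to it, with $n_\e\leq C\e^4$. Taking $h=h_k$ in \eqref{eq:key1}, we get $\limsup\e^{-4}|b_k|\leq CR^{-\gamma}$ for every large $R$. So $\e^{-4}|b|\to0$, and \eqref{eq:Nfinal} gives $N_{J_\e}=o(\e^2)$.

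(2) Let $\e^{-4}n_\e\to l<\infty$ along a sequence. By \eqref{eq:key2}, \eqref{eq:tame} and the Cauchy--Schwarz inequality,
\[
|\ob(\theta)|\leq l\,\|\theta\|_{L^2}+CR^{-\gamma}(1+l).
\]
Letting $R\to\infty$, we get $l\geq\|\ob\|$.

Finally, assume that all Killing potentials are constant. On $\mathcal A$, the structure $\hat J$ of Section \ref{sec:eq} is a smooth function of $\e^4$, by \eqref{eq:EH}. So \eqref{eq:size} shows that $\e^{-4}N_{J_\e}$ converges to a tensor $N_1$ supported in $\mathcal A$. By \eqref{eq:key2}, $\langle N_1,\theta\rangle_{L^2}=-\ob(\theta)$ for all $\theta\in\mathcal H$.

Given $a_1\in C_c^\infty(M^*,E)$, repeat that construction with $\hat J$ replaced by $\J(\hat\omega,\hat g+\e^4a_1)$. This is a change of size $O(\e^4)$ on a fixed compact subset of $M^*$. It affects neither the bound on $\hat s-c$, nor \eqref{eq:Q}, nor Proposition \ref{prop:inverse}. We obtain a tame solution for which $\e^{-4}N_{J_\e}$ has fixed compact support in $M^*$ and converges to $N_1+Da_1$.

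Points have zero capacity, so $C_c^\infty(M^*,E)$ is dense in $W^{1,2}(M,E)$. The tensors $Da_1$ are therefore dense in $\mathcal H^\perp$. Hence $\inf_{a_1}\|N_1+Da_1\|_{L^2}$ is the norm of the projection of $N_1$ onto $\mathcal H$, which is $\|\ob\|$.\qed

\section*{\textsc{Annex}: the leading term of the Eguchi--Hanson smoothing.}

On $\C^2$, let $\eta_1=\bar z_1dz_1+\bar z_2dz_2$ and $\eta_2=z_1dz_2-z_2dz_1$. For $t\in\C^*$, consider on $(\C^2\setminus0)/\pm1$ the form $\omega_0$ and the compatible structure
\begin{equation}\label{eq:EH}
J_0\exp\Big(\frac{\log F}{r^2}\,\re\Big(\frac t{|t|}\eta_2^2-\eta_1^2\Big)\Big),\qquad F=(1+|t|r^{-4})^{1/2}.
\end{equation}
In a suitable invariant orthonormal coframe of $S^3$, with $\omega_0=d(r^2\alpha_1/2)$, its metric is
\[
F^{-1}(dr^2+r^2\alpha_3^2)+Fr^2(\alpha_1^2+\alpha_2^2).
\]
In the radial variable $(r^4+|t|)^{1/4}$ this is the Eguchi--Hanson metric. It extends to $T^*S^2$, where $\omega_0$ is an exact parallel form; compare \cite[Section 3.2]{Ver}. This is the smoothing with parameter $t$. Its leading term is
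\[
\mathfrak a=\tfrac12r^{-6}\re\big(t\eta_2^2-|t|\eta_1^2\big).
\]

\begin{lemma}\label{lem:annex}
There are nonzero universal constants $c_1\in\R$ and $c_2\in\C$ with the following properties. For every Killing potential, $\bal(h)=c_1\sum_i|t_i|\Delta h(p_i)$. Let $\theta\in\mathcal H$ be Serre dual to $\Theta\in H^0(M,\Omega^1\otimes K_M)$, and write $\Theta=(f_1dz_1+f_2dz_2)\otimes(dz_1\wedge dz_2)$ near each node. Then
\[
\ob(\theta)=\re\Big(c_2\sum_i\bar t_i\,k_i(\Theta)\Big),\qquad k_i(\Theta)=\Big(\frac{\del f_2}{\del z_1}-\frac{\del f_1}{\del z_2}\Big)(p_i).
\]
\end{lemma}

The $k_i$ are the Kas functionals, in the form used in \cite[Section 1]{BP}.

\begin{proof}
We have $P_0^*h_i^{(2)}=0$ and $D_0^*\theta_i^{(1)}=0$. So in \eqref{eq:defob} we may replace $\chi\mathfrak a_i$ by any extension of $\mathfrak a_i$ to a distribution on $\C^2$, since the difference has compact support.

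First, $4r^{-6}\re\eta_1^2=P_0^*(r^{-2})$. This distribution is annihilated by $D_0$. Its image under $P_0$ is $\frac12\Delta^2r^{-2}=-2\pi^2\Delta\delta_0$, which gives the stated contribution to $\bal$.

The term in $\eta_2^2$ has nonzero weight under scalar rotations, whereas $h_i^{(2)}$ is a Hermitian form. So it does not contribute to $\bal$. As a vector-valued $(0,1)$-form, it is a nonzero multiple of
\[
\bar t\,r^{-6}\,\bar\eta_2\otimes(\bar z_1\del_{z_2}-\bar z_2\del_{z_1})=-\frac{\bar t}2\Big(\frac{\del K}{\del z_1}\otimes\del_{z_2}-\frac{\del K}{\del z_2}\otimes\del_{z_1}\Big),
\]
where $K=r^{-4}\bar\eta_2$ is the Bochner--Martinelli kernel. Since $\delbar K$ is a nonzero multiple of $\delta_0\,d\bar z_1\wedge d\bar z_2$, applying $\delbar$ and pairing with $\Theta$ gives the formula for $\ob$.
\end{proof}

\end{document}
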